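\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\mathbf e}
\newcommand{\bN}{\mathbf N}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\Rot}{\mathsf R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
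\DeclareMathOperator{\Exp}{Exp}

\title[The degree at the critical H\"older exponents $n/p$]
{The Degree at the Critical H\"older Exponents $n/p$:\\
Sharp Thresholds for Polynomial Formulas of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of a smooth map $f$ from a closed oriented $n$-manifold to $\Sn$ is a polynomial of order $n+1$ in $f$. We determine, for every dimension and every order, the regularity at which polynomial formulas for the degree break down. For $k\geq n$, the degree is a pointwise limit on $C^{0,\alpha}$ of polynomials of order at most $k$ if and only if $\alpha>n/p$, where $p\in\{k,k+1\}$ has the parity of $n$. At the endpoint we also construct random maps of different degrees whose correlation functions agree up to order $p$. The case $n=1$, $k=2$ contains the solution of Brezis's summation problem by Frank and Ivanisvili.
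\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\geq1$. We consider maps $f:M\to\Sn\subset\R^{n+1}$ and ask which formulas can compute their degree. For the Sobolev maps that occur below, the degree is the $VMO$ degree of Brezis and Nirenberg \cite{BN}.

For smooth maps one has Kronecker's integral
\begin{equation}\label{eq:kronecker}
 \deg f=\frac1{|\Sn|}\int_M\det(f,\partial_1f,\dots,\partial_nf)\,dx\,,
\end{equation}
with derivatives taken along a positive orthonormal frame. Thus the degree is a polynomial of order $n+1$ in $f$. (We say `order' for polynomials and keep `degree' for maps.) On the torus $\T^n=\R^n/(2\pi\Z)^n$ the formula becomes
\begin{equation}\label{eq:fourier}
 \deg f=\frac{(2\pi i)^n}{n!\,|\Sn|}\sum_{\xi_0+\dots+\xi_n=0}
 \det(\xi_1,\dots,\xi_n)\,\det\big(\wh f(\xi_0),\dots,\wh f(\xi_n)\big)\,.
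\end{equation}
For $n=1$, in complex notation, this is Brezis's identity $\deg f=\sum_{\xi\in\Z}\xi\,|\wh f(\xi)|^2$.

For rough maps these expressions have to be regularized. On the circle, Kahane \cite{Kahane} and Brezis \cite{Brezis2006} found a summation process that recovers the degree on $W^{1/3,3}$, and hence on $C^{0,\alpha}$ for $\alpha>1/3$. Frank and Ivanisvili \cite{FI} proved that no summation process does so on $C^{0,1/3}$, which settled \cite[Open Problem~5.6]{Brezis2023}.

These results concern one formula in one dimension. They do not say what replaces $1/3$ in higher dimensions, nor how far below $1/3$ one can get with a different formula. We answer both questions for all polynomial formulas, including the endpoints.

A \emph{polynomial of order at most $k$} is a function
\[
 P(f)=\sum_{j=0}^kA_j(f,\dots,f)\,,
\]
where $A_j$ is a bounded, real or complex valued $j$-linear form on $C(M;\R^{n+1})$. We impose no symmetry, no locality and no restriction on the norms of the forms.

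\begin{theorem}[Main theorem]\label{thm:main}
Let $p\geq n$ be an integer such that $p-n$ is even, and let $0<\alpha<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\alpha\leq n/p$. For every sequence $(P_j)$ of polynomials of order at most $p$ there is an $f\in C^{0,\alpha}(M;\Sn)$ with
\[
 P_j(f)\not\longrightarrow\deg f \qquad\text{as }j\to\infty\,.
\]
Such maps form a residual subset of $C^{0,\alpha}(M;\Sn)$, unless $P_j$ converges pointwise on this space to a constant.
\item Let $p\geq n+2$. There are polynomials $P_j$ of order at most $p-1$, continuous on $L^1$, such that $P_j(f)\to\deg f$ for every $f\in W^{n/p,p}(M;\Sn)$. If $\alpha>n/p$, the convergence is uniform on bounded subsets of $C^{0,\alpha}(M;\Sn)$.
\end{enumerate}
In particular, if $k\geq n$ and $p\in\{k,k+1\}$ has the parity of $n$, then the degree is a pointwise limit on $C^{0,\alpha}(M;\Sn)$ of polynomials of order at most $k$ if and only if $\alpha>n/p$.
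\end{theorem}

\begin{remark}
(a) Let $n=1$ and $p=3$. A summation process in Brezis's sense gives bounded quadratic forms $\sum_\xi\xi\,\sigma_{\xi,\varepsilon}|\wh f(\xi)|^2$ that converge to the degree on the maps $e^{i\xi x}$. So part (i) contains the theorem of \cite{FI}. It also shows that failure is generic in every homotopy class. In particular, the counterexample can be chosen of degree zero, a point left open in \cite[Remark~1.2(d)]{FI}. Cubic formulas do no better than quadratic ones, and the subsequent thresholds on the circle are $1/5,1/7,\dots$.\\
(b) The choice $p=n+2$ shows that the critical exponent for regularizations of \eqref{eq:kronecker} and \eqref{eq:fourier} is $n/(n+2)$. For $n=2$ this is $1/2$. Since rank-one projections in $\C^2$ are affine functions of points of $\mathbb S^2$, it is also the threshold for cubic formulas for the Chern number of such projections.\\
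(c) The Sobolev exponent in (ii) is optimal, because $C^{0,n/p}\subset W^{n/q,q}$ for $q>p$. Moreover, for $p\geq n+2$, a formula of order $p-1$ or $p$ exists for the maps with modulus of continuity $O(\omega)$ if and only if $\liminf_{t\downarrow0}t^{-n/p}\omega(t)=0$. Sufficiency follows from \eqref{eq:error} below, and if the condition fails, then the class contains $C^{0,n/p}$.
\end{remark}

The failure in (i) has a stronger form, in which no limit is involved. By a \emph{bounded random map} in $C^{0,\alpha}$ we mean a random element $F$ of $C(M;\Sn)$ whose H\"older norm is almost surely at most a fixed constant. Its correlation function of order $j$ is
\[
 (x_1,\dots,x_j)\longmapsto\E\big[F(x_1)\otimes\dots\otimes F(x_j)\big]\,.
\]

\begin{theorem}[Correlations do not determine the degree]\label{thm:correlations}
Let $p$ and $\alpha$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
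\item If $\alpha\leq n/p$ and $\Delta\subset\Z$ is finite, then there are bounded random maps $F_d$ in $C^{0,\alpha}$, $d\in\Delta$, such that $\deg F_d=d$ almost surely and the correlation functions of $F_d$ of all orders $j\leq p$ are independent of $d$.
\item If $\alpha>n/p$, then the correlation functions of orders $j\leq p-1$ of a bounded random map $F$ in $C^{0,\alpha}$ determine $\E\deg F$.
\end{enumerate}
\end{theorem}

Thus, at the critical exponent, no procedure, linear or not, can extract the degree from these correlation functions. This is a statement about ensembles; we make no claim about the Fourier moduli or higher spectra of individual maps.

We obtain Theorem~\ref{thm:main}(i) from the fact that a polynomial is controlled on all homotopy classes by its values on an arbitrarily small ball. We write
\[
 \|u\|_\alpha:=\|u\|_\infty+[u]_\alpha\,,\qquad
 [u]_\alpha:=\sup_{x\neq y}\frac{|u(x)-u(y)|}{\dist(x,y)^\alpha}\,,
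\]
as well as $X:=C^{0,\alpha}(M;\Sn)$ and $\mathcal B(f_0,r):=\{f\in X:\|f-f_0\|_\alpha\leq r\}$. The set $\mathcal B(f_0,r)$ is compact in the uniform topology, and measures on it refer to that topology.

\begin{theorem}[Barycenters across homotopy classes]\label{thm:barycenter}
Let $p$ and $\alpha\leq n/p$ be as in Theorem~\ref{thm:main}. For $f_0\in X$ and $r,R>0$ there is a $C<\infty$ such that every polynomial $P$ of order at most $p$ satisfies
\begin{equation}\label{eq:global-remez}
 \sup\{|P(g)|:\ g\in X,\ [g]_\alpha\leq R\}\leq C\sup_{\mathcal B(f_0,r)}|P|\,.
\end{equation}
Moreover, for every $g\in X$, of any degree, there is a finite signed measure $\mu_g$ on $\mathcal B(f_0,r)$ such that $P(g)=\int P\,d\mu_g$ for all these $P$.
\end{theorem}

By Theorem~\ref{thm:main}(ii), this is false for $\alpha>n/p$.

\subsection*{Historical remarks}

The summation problem on the circle goes back to \cite{BN}. Korevaar \cite{Korevaar} showed that symmetric and Abel--Poisson summation fail for continuous maps, and Bourgain and Kozma \cite{BK} constructed continuous maps with equal Fourier moduli and different degrees. Cieszy\'nski \cite{Cieszynski} excluded all summation processes for $\alpha<1/3$, and the endpoint was reached in \cite{FI}. The last two papers are the closest to ours. Both treat quadratic Fourier multipliers on the circle.

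That formulas of higher order reach lower regularity is known from noncommutative geometry. Connes \cite{Connes} has such formulas on the circle, and Goffeng \cite{Goffeng1,Goffeng2} derived formulas for the degree of H\"older maps between manifolds, with an order depending on the exponent. Our proof of Theorem~\ref{thm:main}(ii) is a short application of the commutator estimate of Constantin, E and Titi \cite{CET}; see \cite{CDS} for a related use of that estimate in connection with the degree. The main contribution of this paper is the matching obstruction. We are not aware of an earlier one for $n\geq2$ or for order greater than two.

\subsection*{Structure of the proof}

There are three ingredients.

$\bullet$ In Section~\ref{sec:remez} we show that a bound for a polynomial on a real H\"older ball extends to complex-valued maps, with a constant independent of the number of variables. In particular, it controls the Taylor coefficients. The source of this is a trace identity.

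$\bullet$ In Section~\ref{sec:invisible} we construct a signed measure on H\"older maps that annihilates polynomials of order $p$, but not the degree. We use vortices $(\sin T\,\frac{x}{|x|},\cos T)$ and the residues of $\sin^{-p-1}T$. These residues involve $p$ derivatives in $T$, and averaging over the position of the vortex gains $n$ powers of the scale. This is the origin of the exponent $n/p$.

$\bullet$ In Section~\ref{sec:ensembles} we place many copies of this measure in disjoint balls and solve a finite-dimensional moment problem. This gives Theorems~\ref{thm:correlations}(i) and~\ref{thm:barycenter}.

\medskip

The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}. The final combination of Baire category, a barycentric identity and dominated convergence is taken from \cite{FI}, and lacunary series enter as they do in \cite{Kahane,FI}. The barycentric identity of \cite{FI} rests on Kahane's cubic identity and on the group structure of the circle, and we use neither.

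\section{A Remez inequality near a H\"older map}\label{sec:remez}

We call a polynomial \emph{elementary} if it is a linear combination of monomials $f_{a_1}(x_1)\cdots f_{a_j}(x_j)$, where $f_a$ are the components of $f$. It can then be evaluated at any $\C^{n+1}$-valued function defined at the points $x_i$. Elementary multilinear forms are defined in the same way.

It suffices to treat elementary polynomials in Sections~\ref{sec:remez}--\ref{sec:ensembles}. Indeed, let $I_mf=\sum_if(x_i)\psi_i$, where $(\psi_i)$ is a finite partition of unity with supports of diameter at most $1/m$ and $x_i\in\supp\psi_i$. For any polynomial $P$, the polynomials $P\circ I_m$ are elementary, have no larger order, and converge to $P$ uniformly on bounded subsets of $X$.

Our goal in this section is the following inequality, which holds for all $0<\alpha<1$. The dot product on $\C^{n+1}$ is the bilinear one.

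\begin{proposition}[Local Remez inequality]\label{prop:remez}
There is a $\delta=\delta(n)\in(0,1)$ with the following property. Let $Y$ be a compact metric space and $Z\subset Y$ a closed, possibly empty, subset. Let $g:Y\to\Sn$ and $f:Y\to\C^{n+1}$ satisfy
\begin{equation}\label{eq:near}
 f\cdot f=1\,,\qquad \|f-g\|_\infty\leq\delta\,,\qquad [f]_\alpha,[g]_\alpha\leq R\,,\qquad f=g\ \text{on }Z\,.
\end{equation}
Then, for every $r>0$ and every elementary polynomial $P$ of order at most $k$,
\[
 |P(f)|\leq C(n,k,r,R)\,\sup\big\{|P(h)|:\ h:Y\to\Sn,\ \|h-g\|_\alpha\leq r,\ h=g\text{ on }Z\big\}\,.
\]
\end{proposition}

Dimension-free Remez inequalities of a different kind, for discrete subsets of the polytorus, can be found in \cite{SVZ}.

\subsection{A trace identity}

Let $S$ be a set. For a finitely supported family $\nu=(\nu_s)_{s\in S}$ of integers and a function $u$ on $S$, we put $|\nu|:=\sum_s|\nu_s|$ and $\nu(u):=\sum_s\nu_su(s)$. The next lemma is a commutative case of the trace identities for matrix superalgebras \cite{Razmyslov}; compare also \cite{BR}. We give a direct proof.

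\begin{lemma}[Trace identity]\label{lem:trace}
Let $k\geq1$ and $K:=(k+1)^2$. There are constants $\gamma_\Pi$, indexed by the partitions $\Pi$ of $\{1,\dots,K\}$ into fewer than $K$ blocks, such that
\begin{equation}\label{eq:trace}
 \prod_{i=1}^K\nu(u_i)=\sum_\Pi\gamma_\Pi\prod_{B\in\Pi}\nu\Big(\prod_{i\in B}u_i\Big)
\end{equation}
for all $S$, all $|\nu|\leq k$ and all $u_1,\dots,u_K:S\to\C$.
\end{lemma}

\begin{proof}
For $u:S\to\C$, consider the power series
\[
 \sum_{j\geq0}e_jz^j:=\prod_s(1+zu(s))^{\nu_s}
 =\exp\Big(\sum_{j\geq1}\frac{(-1)^{j-1}}j\,\nu(u^j)z^j\Big)\,.
\]
It is a quotient of two polynomials of order at most $k$. If $\sum_{b=0}^kq_bz^b$ is the denominator, then $\sum_bq_be_{m-b}=0$ for $m>k$. Hence
\[
 \det(e_{k+1+a-b})_{a,b=0}^k=0\,.
\]
The left side is a universal polynomial in $\nu(u),\nu(u^2),\dots$, homogeneous of order $K$ in $u$. The coefficient of $\nu(u)^K$ is $\det\big(1/(k+1+a-b)!\big)$. After multiplying row $a$ by $(k+1+a)!$, column $b$ consists of the values of a monic polynomial of order $b$ at the points $k+1+a$. So this coefficient is a nonzero multiple of a Vandermonde determinant.

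It follows that $\nu(u)^K$ is a universal combination of products of fewer than $K$ factors $\nu(u^j)$. Polarization gives \eqref{eq:trace}.
\end{proof}

\subsection{Trigonometric polynomials on a Banach algebra}

Let $\mathcal A$ be a Banach algebra of complex functions on $S$, not necessarily unital, with
\[
 \|uv\|\leq\|u\|\|v\|\,,\qquad\|\overline u\|=\|u\|\,,\qquad |u(s)|\leq\|u\|\,.
\]

\begin{lemma}[Extension to complex phases]\label{lem:phases}
Let $\Phi(\theta)=\sum_{|\nu|\leq k}c_\nu e^{i\nu(\theta)}$ be a finite sum, and let $\Phi_*$ be the supremum of $|\Phi(\theta)|$ over real $\theta\in\mathcal A$ with $\|\theta\|\leq r$. Then
\[
 |\Phi(\theta)|\leq C(k,r)\,e^{\Gamma\|\theta\|}\,\Phi_*\qquad\text{for all }\theta\in\mathcal A\,,
\]
where $\Gamma$ depends only on $k$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\Phi_m(u_1,\dots,u_m):=\sum_\nu c_\nu\prod_i\nu(u_i)$, and let $a_m<\infty$ be the norm of this form on $\mathcal A$. Put $A:=\max_{m<K}a_m$ and $\Gamma:=1+\sum_\Pi|\gamma_\Pi|$. For $m\geq K$ we apply \eqref{eq:trace} to the first $K$ arguments and obtain $a_m\leq\Gamma\max_{j<m}a_j$. Thus $a_m\leq\Gamma^mA$ for all $m$, and
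\[
 |\Phi(\theta)|=\Big|\sum_{m\geq0}\frac{i^m}{m!}\Phi_m(\theta,\dots,\theta)\Big|\leq Ae^{\Gamma\|\theta\|}\,.
\]

\medskip

\emph{Step 2.} It remains to bound $A$. Let $0<\tau\leq\min\{r,1\}$ and let $u$ be real with $\|u\|\leq1$. By Step 1,
\[
 \Big|\sum_{m<K}\frac{(it)^m}{m!}\Phi_m(u,\dots,u)\Big|\leq\Phi_*+e^\Gamma A\tau^K
 \qquad\text{for }-\tau\leq t\leq\tau\,.
\]
All norms on polynomials in $t/\tau$ of order less than $K$ are equivalent, so
\[
 \tau^m|\Phi_m(u,\dots,u)|\leq C_k(\Phi_*+A\tau^K)\qquad\text{for }m<K\,.
\]
Polarizing, and splitting complex arguments into real and imaginary parts, we find $A\leq C_k'(\tau^{1-K}\Phi_*+\tau A)$. We choose $\tau$ with $C_k'\tau\leq1/2$ and absorb the last term.
\end{proof}

\subsection{Proof of the local Remez inequality}

Let $J:=n(n+1)/2$. For $\theta\in\C^J$, let $\Rot(\theta)$ be the product, in a fixed order, of the rotations of the $J$ coordinate planes of $\C^{n+1}$ through the angles $\theta_1,\dots,\theta_J$.

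\begin{lemma}[Rotation angles]\label{lem:angles}
If $\delta(n)$ is small enough and \eqref{eq:near} holds, then $f=\Rot(\theta)g$ for some $\theta:Y\to\C^J$ with $\|\theta\|_\alpha\leq C(n)(1+R)$ and $\theta=0$ on $Z$. If $f$ is real, so is $\theta$.
\end{lemma}

\begin{proof}
The map $\Rot$ is a biholomorphism from a neighborhood of $0$ onto a neighborhood of the identity in $SO(n+1,\C)$, and it commutes with complex conjugation. Let $\rho_v:=I-2vv^{\mathsf T}/(v\cdot v)$. If $a\in\Sn$, $b\cdot b=1$ and $|a-b|\leq\delta$, then $\rho_b\rho_{a+b}$ belongs to $SO(n+1,\C)$, maps $a$ to $b$, and is the identity for $a=b$. For small $\delta$, the function $\vartheta(a,b):=\Rot^{-1}(\rho_b\rho_{a+b})$ is therefore well defined and Lipschitz on this compact set of pairs. We take $\theta:=\vartheta(g,f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remez}]
Let $\mathcal A$ consist of the $\theta\in C^{0,\alpha}(Y;\C^J)$ vanishing on $Z$. We regard them as functions on $Y\times\{1,\dots,J\}$ and use the norm $\max_l\|\theta_l\|_\alpha$. The function $\Phi(\theta):=P(\Rot(\theta)g)$ has the form required in Lemma~\ref{lem:phases}, with $kJ$ in place of $k$. If $\theta$ is real and sufficiently small in terms of $n$, $r$ and $R$, then $h=\Rot(\theta)g$ is admissible in the supremum. The assertion now follows from Lemmas~\ref{lem:phases} and~\ref{lem:angles}.
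\end{proof}

\begin{corollary}\label{cor:class}
The following hold for all polynomials $P$ of order at most $k$, with constants independent of $P$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f_0\in X$, $r>0$ and $\mathcal F\subset X$ is a bounded set of maps of degree $\deg f_0$, then $\sup_{\mathcal F}|P|\leq C\sup_{\mathcal B(f_0,r)}|P|$.
\item There is a $c>0$ such that, if $f,g\in X$, $[g]_\alpha\leq R$ and $\|f-g\|_\alpha\leq c$, then
\[
 |P(f)-P(g)|\leq C(n,k,R)\,\|f-g\|_\alpha\sup_{\mathcal B(g,1)}|P|\,.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We may assume $r\leq\delta/2$. By Proposition~\ref{prop:remez}, if $g,g'\in X$ and $\|g-g'\|_\infty\leq\delta/2$, then $\sup_{\mathcal B(g',r)}|P|\leq C\sup_{\mathcal B(g,r)}|P|$. By Hopf's theorem, maps $M\to\Sn$ of equal degree are homotopic. Since $X$ is uniformly dense in $C(M;\Sn)$, every $g\in\mathcal F$ is joined to $f_0$ by a finite chain of such steps in $X$. Finally, by Arzel\`a--Ascoli, $\mathcal F$ is covered by finitely many uniform balls of radius $\delta$ with centers in $\mathcal F$, and we apply the proposition in each of them.

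(ii) Let $u_z:=g+z(f-g)$ and $h_z:=u_z/\sqrt{u_z\cdot u_z}$. If $c$ is small and $|z|\,\|f-g\|_\alpha\leq2c$, then $h_z$ satisfies \eqref{eq:near} with $C(1+R)$ in place of $R$. We have $h_0=g$ and $h_1=f$, so the claim follows from Schwarz's lemma for $z\mapsto P(h_z)-P(g)$.
\end{proof}

\section{A measure invisible to polynomials}\label{sec:invisible}

In this section and the next, $p\geq n$ has the parity of $n$, $0<\alpha<1$ and $\alpha\leq n/p$. We write $\R^{n+1}=\R^n\times\R$ and set
\[
 \e:=(0,1)\in\Sn\,,\qquad D:=\{x\in\R^n:|x|\leq p+3\}\,.
\]
For a constant $R_0$ to be chosen below, let
\[
 \mathcal K:=\{f:D\to\Sn:\ f=\e\text{ on }\partial D,\ [f]_\alpha\leq R_0\}\,.
\]
This set is compact in the uniform topology. The degree of $f\in\mathcal K$, viewed as a map on $D/\partial D$, is a continuous function on $\mathcal K$.

\begin{proposition}[Invisible measure]\label{prop:invisible}
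If $R_0$ is large enough, there is a finite signed measure $\sigma$ on $\mathcal K$ such that
\[
 \int\deg f\,d\sigma(f)\neq0\qquad\text{and}\qquad\int P\,d\sigma=0
\]
for every elementary polynomial $P$ of order at most $p$.
\end{proposition}

\subsection{A residue functional}

Define $b_j$ by $(\tau/\sin\tau)^{p+1}=\sum_jb_j\tau^j$. The product formula for the sine shows that $b_j>0$ for even $j$. For $N\in\Z$ and smooth $h$, let
\[
 \mathcal D_Nh:=(-1)^{N(p+1)}\sum_{j=0}^pb_{p-j}\frac{h^{(j)}(N\pi)}{j!}\,.
\]
For analytic $h$ this is the residue of $h/\sin^{p+1}$ at $N\pi$. If $h$ is a linear combination of $e^{ijz}$, $|j|\leq p$, then $h/\sin^{p+1}$ is $2\pi$-periodic and decays as $|\operatorname{Im}z|\to\infty$. Integration around the strip $-\pi/2<\operatorname{Re}z<3\pi/2$ gives
\begin{equation}\label{eq:residues}
 (\mathcal D_0+\mathcal D_1)h=0\,.
\end{equation}

We fix $\varphi\in C_c^\infty(\R)$ with $\sum_{m\in\Z}\varphi(\cdot+2\pi m)=1$, so that $\int\varphi=2\pi$. For $t=(t_0,\dots,t_p)\in\R^{p+1}$ we write $T:=t_0+\dots+t_p$. Given $G\in C^\infty(\R^{p+1})$, let $W_G\in C_c^\infty(\R)$ be the density of the push-forward of $G(t)\prod_l\varphi(t_l)\,dt$ under $t\mapsto T$, and set
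\[
 \Lambda(G):=\sum_{N\in\Z}\mathcal D_NW_G\,.
\]
This functional is symmetric in $t_0,\dots,t_p$. Finally, let
\[
 d_N:=\frac{\int_0^{N\pi}\sin^{n-1}s\,ds}{\int_0^\pi\sin^{n-1}s\,ds}\,.
\]
Thus $d_N=N$ if $n$ is odd. If $n$ is even, then $d_N=0$ for even $N$ and $d_N=1$ for odd $N$. Let $\psi$ be a smooth function on $\R$ that equals $d_N$ near $N\pi$, for every $N$.

\begin{lemma}[Properties of $\Lambda$]\label{lem:Lambda}
Let $\Sigma:=\{t\in(\supp\varphi)^{p+1}:T\in\pi\Z\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Lambda(G)|\leq C\max\{|\partial_{t_0}^mG(t)|:\ 0\leq m\leq p,\ t\in\Sigma\}$.
\item If $G$ is a trigonometric polynomial of order at most $p$ in one of the variables $t_l$, then $\Lambda(G)=0$.
\item $\Lambda(\psi(T))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $t'=(t_1,\dots,t_p)$ and $a:=t_1+\dots+t_p$, we have
\[
 W_G(T)=\int_{\R^p}\varphi(T-a)\,G(T-a,t')\prod_{l\geq1}\varphi(t_l)\,dt'\,.
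\]
This implies (i). If $G$ is $2\pi$-periodic in $t_0$, then summing separately over even and odd $N$ and using the choice of $\varphi$ gives
\begin{equation}\label{eq:periodic}
 \Lambda(G)=\int_{\R^p}(\mathcal D_0+\mathcal D_1)\big[G(\cdot-a,t')\big]\prod_{l\geq1}\varphi(t_l)\,dt'\,.
\end{equation}
Together with \eqref{eq:residues} and symmetry, this proves (ii).

By (i), the value in (iii) does not depend on the choice of $\psi$. If $n$ and $p$ are even, we take $\psi$ to be $2\pi$-periodic, and \eqref{eq:periodic} gives $\Lambda(\psi(T))=-(2\pi)^pb_p\neq0$. If $n$ and $p$ are odd, we take $\psi$ such that $\rho(T):=T-\pi\psi(T)$ is $\pi$-periodic. Then $\rho(T)=T-N\pi$ near $N\pi$, and \eqref{eq:periodic} gives $\Lambda(\rho(T))=2(2\pi)^pb_{p-1}\neq0$. On the other hand, $\Lambda(T)=\sum_l\Lambda(t_l)=0$ by (ii), since each $t_l$ is constant in another variable. This proves (iii).
\end{proof}

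\subsection{Vortex maps}

For $0\leq l\leq p$, let $\chi_l(x):=\min\{1,(l+3-|x|)_+\}$. This function takes only the values $0$ and $1$ outside the shell $\{l+2<|x|<l+3\}$. We put
\[
 \Theta_t:=\sum_{l=0}^pt_l\chi_l\,,
\]
so that $\Theta_t=T$ for $|x|\leq2$ and $\Theta_t=0$ on $\partial D$. Fix a smooth $\eta:\R^n\to[0,1]$, compactly supported in $\{|x|<2\}$ and equal to $1$ for $|x|\leq1$. For $|y|<1/2$, define
\[
 \omega_y(x):=\frac{x-\eta(x)y}{|x-\eta(x)y|}\,,\qquad
 f_{t,y}:=(\sin\Theta_t\ \omega_y\,,\ \cos\Theta_t)\,.
\]
The denominator vanishes only at $x=y$, and $\omega_y(x)=x/|x|$ for $|x|\geq2$.

In general $f_{t,y}$ is singular at $y$. If $T=N\pi$, however, it equals $(-1)^N\e$ for $|x|\leq2$. It is then a Lipschitz map $g_t$ that does not depend on $y$. With a suitable orientation of $D$, which we fix, formula \eqref{eq:kronecker} in polar coordinates gives
\begin{equation}\label{eq:degree-gt}
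 \deg g_t=d_N\,.
\end{equation}
We choose $R_0\geq1+\sup_{t\in\Sigma}[g_t]_\alpha$, and so large that $\mathcal K$ contains maps of degrees $1$ and $-1$.

The reason for using $p+1$ shells is the following identity. The device is that of additive secret sharing: no $p$ of the numbers $t_l$ reveal $T$ modulo $2\pi$.

\begin{lemma}[Vortex identity]\label{lem:vortex}
If $P$ is elementary of order at most $p$ and $y$ is not one of the points occurring in $P$, then $\Lambda\big(t\mapsto P(f_{t,y})\big)=0$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a monomial, involving points $x_1,\dots,x_j$ with $j\leq p$. One of the $p+1$ shells, say the $l$-th, contains none of them. Then $\chi_l(x_i)\in\{0,1\}$ for all $i$, so $P(f_{t,y})$ is a trigonometric polynomial of order at most $p$ in $t_l$. Lemma~\ref{lem:Lambda}(ii) applies.
\end{proof}

\subsection{Averaging over the position of the vortex}

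Fix a function $w:\T^n\to\R^n$ that is smooth away from the origin and equals $x/|x|$ for $0<|x|\leq5/2$. Let $\langle\xi\rangle:=\max\{1,|\xi|\}$. Up to a smooth function, $w$ is a sum $\sum_{q\geq0}w^0(2^qx)$ with $w^0\in C_c^\infty$, and therefore
\begin{equation}\label{eq:w-hat}
 |\wh w(\xi)|\leq C\langle\xi\rangle^{-n}\,.
\end{equation}
The translates $w_y:=w(\cdot-y)$ are discontinuous. The next lemma says that, on average, forms of order at most $p$ treat them like H\"older functions. This is the only place where we use $\alpha\leq n/p$.

\begin{lemma}[Critical averaging]\label{lem:averaging}
Let $1\leq m\leq p$, and let $B$ be an elementary $m$-linear form on $C^{0,\alpha}(\T^n;\C^n)$ with norm $\|B\|$. Then
\[
 \Big|\int_{\T^n}e^{i\xi\cdot y}\,B(w_y,\dots,w_y)\,dy\Big|\leq C\|B\|\qquad\text{for all }\xi\in\Z^n\,,
\]
with $C$ independent of $B$ and $\xi$.
\end{lemma}

\begin{proof}
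\emph{Step 1.} Let $\lambda_q(\xi):=2^{-q\alpha/2}\langle\xi\rangle^{-\alpha/2}$. We claim that
\begin{equation}\label{eq:lacunary}
 \Big\|\sum_{q=0}^Q\lambda_q(\xi_q)\,v_q\,e^{i\xi_q\cdot x}\Big\|_\alpha\leq C
 \qquad\text{whenever }\langle\xi_q\rangle\leq2^q,\ |v_q|\leq1\,,
\end{equation}
uniformly in $Q$. The bound on the supremum norm is clear. Over a distance $\rho$, the $q$-th term changes by at most $\lambda_q(\xi_q)\min\{2,|\xi_q|\rho\}$. This is bounded both by $2^{q(1-\alpha)}\rho$ and by $2\cdot2^{-q\alpha/2}\rho^{\alpha/2}$. We use the first bound for $2^q\rho\leq1$ and the second one otherwise. Both sums are at most $C\rho^\alpha$.

\medskip

\emph{Step 2.} Let $\Xi_q$ be the set of tuples $(\xi_1,\dots,\xi_m)$ with $2^{q-1}<\max_j\langle\xi_j\rangle\leq2^q$, and let
\[
 \beta_q:=\max\Big\{\big|B(v_1e^{i\xi_1\cdot x},\dots,v_me^{i\xi_m\cdot x})\big|\prod_j\lambda_q(\xi_j):\ (\xi_j)\in\Xi_q,\ |v_j|\leq1\Big\}\,.
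\]
We claim that
\begin{equation}\label{eq:l1}
 \sum_{q\geq0}\beta_q\leq C\|B\|\,.
\end{equation}
Choose maximizers $\xi_{j,q}$, $v_{j,q}$ for which the value of $B$ is nonnegative. Let $\epsilon_{j,q}$, $j<m$, be independent random signs, let $\epsilon_{m,q}:=\prod_{j<m}\epsilon_{j,q}$, and put
\[
 u_j:=\sum_{q=0}^Q\epsilon_{j,q}\,\lambda_q(\xi_{j,q})\,v_{j,q}\,e^{i\xi_{j,q}\cdot x}\,.
\]
The expectation of $\prod_j\epsilon_{j,q_j}$ is $1$ if all $q_j$ coincide and $0$ otherwise. Hence $\sum_{q\leq Q}\beta_q=\E B(u_1,\dots,u_m)$, and \eqref{eq:l1} follows from \eqref{eq:lacunary}.

\medskip

\emph{Step 3.} The Fej\'er means of $w$ converge boundedly away from the origin. Since $B$ is elementary, it suffices to prove the lemma for these means, which also satisfy \eqref{eq:w-hat}. After expanding in Fourier series, the integral retains only the tuples with $\xi_1+\dots+\xi_m=\xi$. So its modulus is at most
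\[
 C\sum_{q\geq0}\beta_q\,2^{qm\alpha/2}\sum_{\substack{(\xi_j)\in\Xi_q\\ \xi_1+\dots+\xi_m=\xi}}\ \prod_{j=1}^m\langle\xi_j\rangle^{\alpha/2-n}\,.
\]
In the inner sum, a largest frequency is determined by the others and contributes a factor of at most $C2^{q(\alpha/2-n)}$. Summation over each of the other $m-1$ frequencies contributes at most $C2^{q\alpha/2}$. The total is at most $C\sum_q\beta_q2^{q(m\alpha-n)}$. Since $m\alpha\leq n$, the lemma follows from \eqref{eq:l1}.
\end{proof}

\subsection{Construction of the measure}

\begin{proof}[Proof of Proposition~\ref{prop:invisible}]
By the Hahn--Banach and Riesz theorems, it suffices to show that the degree is not in the closure, in $C(\mathcal K)$, of the real elementary polynomials of order at most $p$. Let $P$ be such a polynomial and put
\[
 \varepsilon:=\sup_{f\in\mathcal K}|P(f)-\deg f|\,.
\]
We shall bound $\varepsilon$ from below. All constants in this proof are independent of $P$.

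\medskip

\emph{Step 1.} Fix $\kappa\in C_c^\infty(\{|y|<1/2\})$ with $\int\kappa=1$, and let
\[
 G(t):=\int\kappa(y)\,P(f_{t,y})\,dy-\psi(T)\,.
\]
By Lemma~\ref{lem:vortex}, $\Lambda(G)=-\Lambda(\psi(T))$, which is a fixed nonzero number by Lemma~\ref{lem:Lambda}(iii). In view of Lemma~\ref{lem:Lambda}(i), it is enough to prove that
\begin{equation}\label{eq:goal}
 |\partial_{t_0}^mG(t)|\leq C\varepsilon\qquad\text{for }0\leq m\leq p,\ t\in\Sigma\,.
\end{equation}

\medskip

\emph{Step 2.} Fix $t\in\Sigma$, with $T=N\pi$. The map
\[
 \Exp(u):=\Big(\frac{\sin|u|}{|u|}\,u,\ \cos|u|\Big)\,,\qquad u\in\R^n\,,
\]
extends to an entire function on $\C^n$ with $\Exp\cdot\Exp=1$. Let $U$ be the space of $\C^n$-valued $C^{0,\alpha}$ functions on $\{|x|\leq2\}$ that vanish for $|x|=2$, and let $\zeta(x):=(1-\eta(x))\,x/|x|$. For $(\tau,u)\in\C\times U$, define
\[
 F(\tau,u):=
 \begin{cases}
 (-1)^N\Exp(\tau\zeta+u)&\text{for }|x|\leq2\,,\\[1ex]
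 \Big(\sin(\Theta_t+\tau\chi_0)\,\dfrac x{|x|},\ \cos(\Theta_t+\tau\chi_0)\Big)&\text{for }2\leq|x|\leq p+3\,.
 \end{cases}
\]
The two expressions agree for $|x|=2$, and $F(0,0)=g_t$. There are constants $c$ and $R$, independent of $t\in\Sigma$, such that for $|\tau|+\|u\|_\alpha\leq c$ the pair $F(\tau,u)$, $g_t$ satisfies \eqref{eq:near} with $Y=D$ and $Z=\partial D$.

Every $h:D\to\Sn$ with $\|h-g_t\|_\alpha\leq1$ and $h=\e$ on $\partial D$ belongs to $\mathcal K$ and, by \eqref{eq:degree-gt}, has degree $d_N$. Proposition~\ref{prop:remez}, applied to the polynomial $P-d_N$ with $r=1$, therefore shows that
\[
 \Psi(\tau,u):=P(F(\tau,u))-d_N
\]
satisfies $|\Psi|\leq C\varepsilon$ for $|\tau|+\|u\|_\alpha\leq c$.

Now $\Psi$ is an entire function of $\tau$ and of the values of $u$ at finitely many points of $\{|x|<2\}$. We write its Taylor series as $\Psi(z)=\sum_mA_m(z,\dots,z)$, $z=(\tau,u)$, with symmetric forms $A_m$ depending on the same variables. By Cauchy's estimates and polarization, their norms on $\C\times U$ satisfy
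\begin{equation}\label{eq:Am}
 \|A_m\|\leq C\varepsilon\qquad\text{for }0\leq m\leq p\,.
\end{equation}

\medskip

\emph{Step 3.} Let $v_y:=\omega_y-\zeta$. Away from the point $y$, replacing $t_0$ by $t_0+\tau$ turns $f_{t,y}$ into $F(\tau,\tau v_y)$. Since $\psi=d_N$ near $N\pi$, we obtain
\begin{equation}\label{eq:derivative}
 \partial_{t_0}^mG(t)=m!\int\kappa(y)\,A_m\big((1,v_y),\dots,(1,v_y)\big)\,dy\,.
\end{equation}
The function $r_y:=v_y-\eta w_y$ vanishes for $|x|\leq1$ and near $|x|=2$, and it is smooth in $(x,y)$. Thus $(1,v_y)=(0,\eta w_y)+z_y$, where $z_y:=(1,r_y)$ is a smooth function of $y$ with values in $\C\times U$. By multilinearity, \eqref{eq:derivative} is a linear combination of the integrals $\int B_y(w_y,\dots,w_y)\,dy$, where, for $0\leq j\leq m$,
\[
 B_y(u_1,\dots,u_j):=\kappa(y)\,A_m\big((0,\eta u_1),\dots,(0,\eta u_j),z_y,\dots,z_y\big)\,.
\]
For $j=0$ the integral is $O(\varepsilon)$ by \eqref{eq:Am}. For $j\geq1$, we view $y\mapsto B_y$ as a smooth function on $\T^n$ with values in the $j$-linear forms on $C^{0,\alpha}(\T^n;\C^n)$. Each of its derivatives is $O(\varepsilon)$ by \eqref{eq:Am}. Hence
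\[
 B_y=\sum_{\xi\in\Z^n}e^{i\xi\cdot y}B^{(\xi)}\,,\qquad\sum_\xi\|B^{(\xi)}\|\leq C\varepsilon\,,
\]
with elementary forms $B^{(\xi)}$ that all involve the same points. Applying Lemma~\ref{lem:averaging} to each $B^{(\xi)}$ proves \eqref{eq:goal}.
\end{proof}

\section{Ensembles of prescribed degree}\label{sec:ensembles}

The measure $\sigma$ is signed and may charge several homotopy classes. In this section we turn it into probability measures that live on a single class, and we prove Theorems~\ref{thm:correlations}(i) and~\ref{thm:barycenter}.

Splitting $\sigma$ according to sign and degree, we write
\[
 \sigma=\sum_{a=1}^sc_a\sigma_a\,,
\]
where $\sigma_a$ is a probability measure on $\mathcal K$, concentrated on maps of one degree $\mathsf d_a$. By adding terms with $c_a=0$, we may assume that both $1$ and $-1$ occur among the $\mathsf d_a$. Let $\bc:=(c_a)$ and $\bd:=(\mathsf d_a)$. Proposition~\ref{prop:invisible} gives $\sum_ac_a=0$ and $\bc\cdot\bd\neq0$.

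\subsection{Insertion into disjoint balls}

Let $g_0\in X$ be equal to $\e$ on a nonempty open set. In that set we choose $L\geq p$ disjoint, smoothly embedded, positively oriented copies $D_1,\dots,D_L$ of $D$.

For $\bN\in\N_0^s$ with $|\bN|:=\sum_aN_a\leq L$, we define a random map $F_\bN$ as follows. We label $|\bN|$ of the balls uniformly at random, so that exactly $N_a$ of them get the label $a$. In a ball with label $a$ we insert a map with law $\sigma_a$, independently for different balls. Elsewhere $F_\bN=g_0$. Then $F_\bN$ is a bounded random map in $C^{0,\alpha}$, and
\begin{equation}\label{eq:degree-FN}
 \deg F_\bN=\deg g_0+\bd\cdot\bN\,.
\end{equation}

Let $\ell:\R^s\to\R^{s-1}$ be a linear map with kernel $\R\bc$. For a polynomial $Q$ on $\R^s$, let $Q^\flat$ be obtained by replacing each monomial $z^\gamma$ by the falling factorial
\[
 (z)_\gamma:=\prod_az_a(z_a-1)\cdots(z_a-\gamma_a+1)\,.
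\]
With multi-indices $\mathbf j\in\N_0^{s-1}$, we define polynomial maps $H^0,H:\R^s\to\R^m$ by
\[
 H^0:=\big(\ell^{\mathbf j}\big)_{1\leq|\mathbf j|\leq p}\,,\qquad H:=\big((\ell^{\mathbf j})^\flat\big)_{1\leq|\mathbf j|\leq p}\,,
\]
where $m$ is the number of these multi-indices. They depend neither on $g_0$ nor on $L$. The next lemma is a version of the symmetrization of Minsky and Papert \cite{MP}.

\begin{lemma}[Symmetrization]\label{lem:symmetrization}
For every elementary polynomial $P$ of order at most $p$ there is an affine function $\mathcal L$ on $\R^m$ such that $\E P(F_\bN)=\mathcal L(H(\bN))$ for all $|\bN|\leq L$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a monomial. On the maps in question it is a constant multiple of a product $\prod_{i\in I}P_i$, where $|I|\leq p$ and $P_i$ is a monomial of order at most $p$ in the values on $D_i$. Let
\[
 u_{i,a}:=\int P_i\,d\sigma_a-P_i(\e)\,,\qquad u_i:=(u_{i,a})_a\,.
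\]
Since $\sigma$ annihilates $P_i$ and the constants, $u_i\cdot\bc=0$. Given the labels, the expectation of $\prod_{i\in I}P_i(F_\bN)$ is
\[
 \prod_{i\in I}\Big(P_i(\e)+\sum_au_{i,a}\mathbf 1_{\{D_i\text{ has label }a\}}\Big)\,.
\]
The probability that $j$ given balls carry given labels, with multiplicities $\gamma$, equals $(\bN)_\gamma\,(L-j)!/L!$. Expanding the product, we therefore obtain $\E\prod_{i\in I}P_i(F_\bN)=Q^\flat(\bN)$, where
\[
 Q(z):=\sum_{I'\subset I}\frac{(L-|I'|)!}{L!}\prod_{i\in I\setminus I'}P_i(\e)\prod_{i\in I'}(u_i\cdot z)\,.
\]
Because $u_i\cdot\bc=0$, this is a polynomial of order at most $p$ in $\ell(z)$, and the lemma follows.
\end{proof}

\begin{lemma}[Overlapping simplices]\label{lem:simplices}
Let $\Delta\subset\Z$ be finite. There are points $\bN_{d,0},\dots,\bN_{d,m}\in\N_0^s$, for $d\in\Delta$, with $\bd\cdot\bN_{d,i}=d$, such that the simplices
\[
 \operatorname{conv}\{H(\bN_{d,0}),\dots,H(\bN_{d,m})\}\subset\R^m\,,\qquad d\in\Delta\,,
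\]
are nondegenerate and have a point in common.
\end{lemma}

\begin{proof}
The cone $\mathcal C:=\{z\in(0,\infty)^s:\bd\cdot z=0\}$ is nonempty and relatively open in $\bd^\perp$. Since $\bc\notin\bd^\perp$, the map $\ell$ is an isomorphism from $\bd^\perp$ onto $\R^{s-1}$. So $\ell(\mathcal C)$ is open, and $H^0(\mathcal C)$ lies in no affine hyperplane. We choose $z_0,\dots,z_m\in\mathcal C$ such that the points $H^0(z_i)$ are affinely independent.

For large $\lambda$, we round $\lambda z_i$ to a lattice point and then adjust a coordinate $a$ with $\mathsf d_a=1$ by a bounded amount. This gives $\bN_{d,i}=\lambda z_i+O(1)$ in $\N_0^s$ with $\bd\cdot\bN_{d,i}=d$. The polynomials $(\ell^{\mathbf j})^\flat$ and $\ell^{\mathbf j}$ differ by terms of lower order, so
\[
 \lambda^{-|\mathbf j|}H_{\mathbf j}(\bN_{d,i})\longrightarrow H^0_{\mathbf j}(z_i)\qquad\text{as }\lambda\to\infty\,.
\]
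Thus, after a linear rescaling that does not depend on $d$, all the simplices converge to the same nondegenerate simplex. For large $\lambda$ they are nondegenerate and contain its barycenter.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:correlations}(i) and~\ref{thm:barycenter}}

\begin{proof}[Proof of Theorem~\ref{thm:correlations}\textup{(i)}]
We take the points from Lemma~\ref{lem:simplices}, the constant map $g_0=\e$, and one $L\geq p$ that exceeds all $|\bN_{d,i}|$. There are probability vectors $(\pi_{d,i})_i$ such that $\sum_i\pi_{d,i}H(\bN_{d,i})$ is independent of $d$. Let $F_d$ be equal to $F_{\bN_{d,i}}$ with probability $\pi_{d,i}$. Then $\deg F_d=d$ by \eqref{eq:degree-FN}. By Lemma~\ref{lem:symmetrization}, $\E P(F_d)$ is independent of $d$ for every monomial $P$ of order at most $p$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barycenter}]
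\emph{Step 1.} Let $g_0\in X$ be equal to $\e$ on a nonempty open set; such maps exist in every degree. We apply Lemma~\ref{lem:simplices} with the single value $d=\deg f_0-\deg g_0$. Since the simplex is nondegenerate, $H(0)$ is an affine combination of its vertices, with real coefficients $\pi_i$. As $F_0=g_0$, Lemma~\ref{lem:symmetrization} gives $P(g_0)=\sum_i\pi_i\,\E P(F_{\bN_{d,i}})$. Hence there is a bounded set $\mathcal F\subset X$ of maps of degree $\deg f_0$ such that
\begin{equation}\label{eq:one-point}
 |P(g_0)|\leq C\sup_{\mathcal F}|P|
\end{equation}
for all elementary $P$ of order at most $p$.

\medskip

\emph{Step 2.} By Lemma~\ref{lem:angles}, every $g\in\mathcal B(g_0,\delta)$ can be written as $\Rot(\theta)g_0$, with $\theta$ real and $\|\theta\|_\alpha$ bounded independently of $g$. We apply \eqref{eq:one-point} to the polynomial $f\mapsto P(\Rot(\theta)f)$. The maps $\Rot(\theta)f$, $f\in\mathcal F$, form a bounded set, and $\Rot(\theta)f$ is homotopic to $f$. Corollary~\ref{cor:class}(i) therefore yields
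\[
 \sup_{\mathcal B(g_0,\delta)}|P|\leq C\sup_{\mathcal B(f_0,r)}|P|\,.
\]
By the same corollary, the left side controls $P$ on every bounded set of maps of degree $\deg g_0$. The set $\{[g]_\alpha\leq R\}$ is uniformly compact, so it meets only finitely many homotopy classes. This proves \eqref{eq:global-remez} for elementary polynomials, and then by approximation for all polynomials.

\medskip

\emph{Step 3.} By \eqref{eq:global-remez}, $P|_{\mathcal B(f_0,r)}\mapsto P(g)$ is a well-defined and bounded linear functional on a subspace of $C(\mathcal B(f_0,r))$. The Hahn--Banach and Riesz theorems provide $\mu_g$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Failure at and below the critical exponent}

We prove Theorem~\ref{thm:main}(i). Suppose that the set of $f\in X$ with $P_j(f)\to\deg f$ is not meager in the complete metric space $X$. This set is the union of the countably many sets
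\[
 \Omega_{d,m}:=\Big\{f\in X:\ \deg f=d,\ P_j(f)\to d,\ \sup_j|P_j(f)|\leq m\Big\}\,.
\]
Hence the closure of some $\Omega_{d,m}$ contains a ball $\mathcal B=\mathcal B(f_0,r)$.

By continuity, $|P_j|\leq m$ on $\mathcal B$ for all $j$. By \eqref{eq:global-remez}, the $P_j$ are then uniformly bounded on bounded subsets of $X$, and by Corollary~\ref{cor:class}(ii) they are equicontinuous. Consequently, $P_j(f)\to d$ for every $f\in\mathcal B$.

Now let $g\in X$ be arbitrary, and let $\mu_g$ be the measure from Theorem~\ref{thm:barycenter}. Taking $P=1$ shows that $\mu_g(\mathcal B)=1$. By dominated convergence,
\[
 P_j(g)=\int_{\mathcal B}P_j\,d\mu_g\longrightarrow d\,.
\]
So $P_j$ converges pointwise on $X$ to the constant $d$. In that case it fails to give the degree of every map of degree $d+1$. This proves both assertions in (i).

\subsection{A formula of order $p-1$}

We prove Theorem~\ref{thm:main}(ii). Let $m:=(p-n)/2\geq1$, and let $q$ be the Taylor polynomial of order $m-1$ of $s^{-(n+1)/2}$ at $s=1$. For small $\varepsilon>0$, let $\rho_\varepsilon\geq0$ be a smooth kernel on $M\times M$, supported in $\{\dist(x,y)\leq\varepsilon\}$, with
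\[
 \int_M\rho_\varepsilon(x,y)\,dy=1\,,\qquad\rho_\varepsilon+\varepsilon|\nabla_x\rho_\varepsilon|\leq C\varepsilon^{-n}\,.
\]
We set $f_\varepsilon(x):=\int_M\rho_\varepsilon(x,y)f(y)\,dy$ and
\[
 P_\varepsilon(f):=\frac1{|\Sn|}\int_Mq(|f_\varepsilon|^2)\,\det(f_\varepsilon,\partial_1f_\varepsilon,\dots,\partial_nf_\varepsilon)\,dx\,.
\]
This polynomial is continuous on $L^1$, and its order is at most $2(m-1)+n+1=p-1$.

Let $f\in W^{n/p,p}(M;\Sn)$. With $B_\varepsilon(x)$ the geodesic ball, put
\begin{align*}
 a_\varepsilon(x)&:=\Big(\varepsilon^{-2n}\iint_{B_\varepsilon(x)\times B_\varepsilon(x)}|f(y)-f(y')|^p\,dy\,dy'\Big)^{1/p}\,,\\
 I_\varepsilon&:=\iint_{\dist(y,y')\leq2\varepsilon}\frac{|f(y)-f(y')|^p}{\dist(y,y')^{2n}}\,dy\,dy'\,.
\end{align*}
Then $I_\varepsilon\to0$, $\sup a_\varepsilon^p\leq CI_\varepsilon$ and $\int_Ma_\varepsilon^p\leq C\varepsilon^nI_\varepsilon$. Since $|f|=1$, we have
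\begin{align*}
 1-|f_\varepsilon(x)|^2&=\frac12\iint\rho_\varepsilon(x,y)\rho_\varepsilon(x,y')\,|f(y)-f(y')|^2\,dy\,dy'\,,\\
 \nabla f_\varepsilon(x)&=\iint\nabla_x\rho_\varepsilon(x,y)\,\rho_\varepsilon(x,y')\,\big(f(y)-f(y')\big)\,dy\,dy'\,.
\end{align*}
H\"older's inequality gives $0\leq1-|f_\varepsilon|^2\leq Ca_\varepsilon^2$ and $|\nabla f_\varepsilon|\leq Ca_\varepsilon/\varepsilon$.

In particular, $|f_\varepsilon|\to1$ uniformly. For small $\varepsilon$ one has $\deg f=\deg(f_\varepsilon/|f_\varepsilon|)$; this is the definition of the $VMO$ degree in \cite{BN}, up to the choice of kernel, which changes $f_\varepsilon$ by $O(\sup a_\varepsilon)$. By \eqref{eq:kronecker},
\[
 \deg f=\frac1{|\Sn|}\int_M|f_\varepsilon|^{-n-1}\det(f_\varepsilon,\partial_1f_\varepsilon,\dots,\partial_nf_\varepsilon)\,dx\,.
\]
Taylor's theorem and $2m+n=p$ now yield
\begin{equation}\label{eq:error}
 |P_\varepsilon(f)-\deg f|\leq C\int_M(1-|f_\varepsilon|^2)^m|\nabla f_\varepsilon|^n\,dx
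 \leq C\varepsilon^{-n}\int_Ma_\varepsilon^p\,dx\leq CI_\varepsilon\longrightarrow0\,.
\end{equation}
If $\alpha>n/p$ and $[f]_\alpha\leq R$, then $I_\varepsilon\leq CR^p\varepsilon^{p\alpha-n}$, and \eqref{eq:error} holds for all $\varepsilon$ below a threshold independent of $f$. So the convergence is uniform on bounded sets. Taking any sequence $\varepsilon_j\downarrow0$ completes the proof of Theorem~\ref{thm:main}.
\qed

\begin{proof}[Proof of Theorem~\ref{thm:correlations}\textup{(ii)}]
Since $n/p<\alpha<1$, we have $p\geq n+2$. The correlation functions of orders at most $p-1$ determine $\E P(F)$ for elementary polynomials $P$ of order at most $p-1$, and hence, by approximation, they determine $\E P_\varepsilon(F)$. By the uniform convergence just proved, $\E P_\varepsilon(F)\to\E\deg F$.
\end{proof}

\end{document}
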